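\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Ss}{\mathcal S}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator*{\holim}{holim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Representing matroids by genuine spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $r$ there is an integer $c$ such that every rank $r$ matroid is represented by a centrally symmetric arrangement of tame codimension $c$ spheres in $S^{cr-1}$. All intersections are homeomorphic, and not just homotopy equivalent, to spheres. The codimension must grow at least exponentially with $r$. If symmetry is not required, then codimension 2 is always enough and codimension 1 is not.
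\end{abstract}

Folkman and Lawrence (\cite{FL}) represented each oriented matroid by a symmetric arrangement of tame codimension 1 spheres in a sphere. Swartz (\cite{Sw}) showed that orientability can be dropped if spheres are replaced by complexes homotopy equivalent to spheres, and Anderson (\cite{An}) made such a representation explicit. Engstr\"om (\cite{En}) then gave an explicit representation with the correct dimensions, in any codimension, and Stamps (\cite{St}) proved it functorial up to homotopy. All of these representations have a free involution, but in general their ``spheres'' are not manifolds.

As far as we know, representations by genuine spheres were available only for special classes of matroids. These include the orientable matroids (in every codimension, cf.~\cite{BZ,CL}), those arising from the 2-pseudoarrangements of~\cite{BZ}, and those arising from the linear $c$-arrangements of~\cite{GM}. Membership in the last class is undecidable (\cite{KY}). The closest negative result is that of Ruberman and Starkston (\cite{RS}): the projective plane over a finite field cannot be realized by locally flat lines in $\mathbb CP^2$.

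Here we represent \emph{every} matroid by genuine spheres, keeping the free involution, in a codimension that depends only on the rank. We also show that no single codimension serves for all ranks, and that the involution is the only reason for this.

\section{Matroids background}

All matroids are finite and, since only the lattice of flats matters, simple. We use the same letter for a matroid and its ground set. A \textbf{line} is a rank 2 flat, and $ef$ denotes the line spanned by $e\neq f$. If $\sigma$ is a partition of $T\subseteq M$, then $\lin\sigma$ is the set of lines $ef$ with $e,f$ in a common block. We write $\lin T$ when $T$ is the only block, and $\tau\geq\sigma$ when $\tau$ is coarser than $\sigma$.

\begin{defn} The \textbf{Dilworth truncation} $D(M)$ is the simple matroid on the lines of $M$ in which the rank of a set $\Lambda$ is the minimum of $\sum_i(\rk(\bigcup\Lambda_i)-1)$ over all partitions $\{\Lambda_i\}$ of $\Lambda$.
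\end{defn}

See~\cite{Br} for this construction. Note that $D(M|T)$ is the restriction of $D(M)$ to $\lin T$. Merging two parts whose spans meet does not increase the sum, so
\begin{equation}\label{eq:rank}
\rk\lin\sigma=\min_{\tau\geq\sigma}\sum_{C\in\tau}(\rk C-1).
\end{equation}
In particular $\rk\lin T=\rk T-1$ for $T\neq\emptyset$.

\begin{lemma}[\cite{Lo,Br}]\label{lem:generic}
Let $M$ be represented by linear forms on $\R^d$. Make a generic change of coordinates, and scale the forms to be $x_d-\phi_e(x_1,\ldots,x_{d-1})$. Then $ef\mapsto\phi_e-\phi_f$ represents $D(M)$.
\end{lemma}

\begin{lemma}\label{lem:flats}
Let $\Lambda$ be a flat of $D(M)$. Then ``$e=f$ or $ef\in\Lambda$'' is an equivalence relation whose classes are flats of $M$. The partition $\sigma$ which it induces on any $T\subseteq M$ satisfies $\rk\lin\sigma=\sum_{C\in\sigma}(\rk C-1)$.
\end{lemma}

\begin{proof} The relation is transitive because $ef$ and $fg$ span $\lin{\{e,f,g\}}$. A class $C$ is a flat because $\lin C$ spans $\lin{\overline C}$, where $\overline C$ is the closure. If $\tau$ attains the minimum in~(\ref{eq:rank}), then $\lin\sigma$ spans $\lin\tau$. Hence $\lin\tau\subseteq\Lambda$, and $\tau=\sigma$.
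\end{proof}

\begin{defn} Subsets of $M$ are \textbf{skew} if the rank of their union is the sum of their ranks. A set is \textbf{split} if it is a union of skew flats.
\end{defn}

Flats and independent sets are split. So are intersections of split sets and unions of skew split sets. If $T$ is split, then the connected components of $M|T$ are flats of $M$. It follows that $2\rk T$ minus the number of components increases strictly with $T$. Thus chains of split sets have length at most $2\rk M$.

\begin{lemma}\label{lem:poset}
Let $\sigma$ be a partition of a split set $T$ into split sets. For $\emptyset\neq J\subseteq\sigma$, let $P_J$ be the poset of split proper subsets of $T$ that meet every block in $J$.
\begin{enumerate}
\item If the blocks of $\sigma$ are not skew and $|J|\leq\rk T-\sum_{C\in\sigma}(\rk C-1)$, then $P_J$ is contractible.
\item If $T$ is independent, then $P_J$ is contractible for $J\neq\sigma$, and $P_\sigma$ is a sphere of dimension $|T|-|\sigma|-1$.
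\end{enumerate}
\end{lemma}

\begin{proof} Let $T_J$ be the smallest split set containing $\bigcup J$. If $T_J\neq T$, then $T'\mapsto T'\cap T_J$ deforms $P_J$ onto a subposet with greatest element $T_J$, so $P_J$ is contractible.

Suppose in (1) that $T_J=T$. Then $\bigcup J$ spans $T$, since its closure is split. The bound on $|J|$ gives $\rk T\geq\sum_{C\in J}\rk C$, so the blocks in $J$ are skew and $\bigcup J$ is split. Hence $\bigcup J=T$ and $J=\sigma$, a contradiction.

In (2) we have $T_J=\bigcup J$, and $P_\sigma$ is the poset of nonempty proper faces of a product of simplices, one for each block.
\end{proof}

\section{Sphere arrangements}

\begin{defn} A \textbf{$c$-representation} of a rank $r$ matroid is a space $S_{\hat0}$ with a subspace $S_X$ for each flat $X$, such that:
\begin{enumerate}
\item $S_X$ is homeomorphic to $S^{c\cdot\corank(X)-1}$ for every $X$.
\item $S_X\cap S_Y=S_{X\vee Y}$ for all $X$ and $Y$.
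\end{enumerate}
It is \textbf{symmetric} if $S_{\hat0}$ has a free involution preserving each $S_X$. It is \textbf{tame} if, for each chain of flats, some homeomorphism $S_{\hat0}\to S^{cr-1}$ takes all the $S_X$ in the chain to great spheres.
\end{defn}

Anderson's main theorem gives the symmetric case with $c=1$ and with homotopy equivalence in place of homeomorphism. Our main result is:

\begin{thm}\label{thm:main}
For every $r$ there is a positive integer $c(r)$ such that every rank $r$ matroid has a tame symmetric $c$-representation for every positive multiple $c$ of $c(r)$. The involution is the antipodal map of $S^{cr-1}$.
\end{thm}

Both the divisibility condition and the dependence on $r$ are necessary. Let $a(m)$ be the number of $i\in\{1,\ldots,m\}$ congruent to $0,1,2$ or $4$ modulo 8, so that $a(m)\geq(m-1)/2$.

\begin{thm}\label{thm:lower}
Let $r\geq3$. If the binary projective geometry of rank $r$ has a symmetric $c$-representation, tame or not, then $2^{a(r-2)}$ divides $c$.
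\end{thm}

This is exactly the condition for $S^{c-1}$ to have $r-2$ independent vector fields. Without symmetry there is no such obstruction:

\begin{thm}\label{thm:two}
Every matroid has an explicit tame $c$-representation by PL spheres for every $c\geq2$. The projective plane over $\mathbb F_5$ has no $1$-representation.
\end{thm}

The spheres in Theorem~\ref{thm:main} are topological, and the proof gives no explicit value of $c(r)$ for $r\geq 4$. We do not determine the least possible value. For $r=3$ it is 2 or 4. The topological results we quote are collected in Section~\ref{sec:tools}.

\section{The construction}

All maps are continuous. A map is \textbf{homogeneous} if it commutes with multiplication by all real scalars, including negative ones. We build the cones on our spheres as iterated graphs of homogeneous maps. This is a topological counterpart to Wanner and Ziegler's use of Dilworth truncations to extend any matroid to a supersolvable one (\cite{WZ}).

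\begin{defn} Let $\rk M\leq d$. A \textbf{tower} $\Aa$ for $M$, of depth $d$ and codimension $c$, determines subsets $A_e$ ($e\in M$) of $A_\emptyset=(\R^c)^d$. For $d=0$ there are no data. For $d>0$ it consists of a tower $\Aa'$ of depth $d-1$ for $D(M)$ and homogeneous maps $\phi_e:A'_\emptyset\to\R^c$ ($e\in M$) such that, for $e\neq f$:
\begin{enumerate}
\item $\phi_e-\phi_f$ vanishes exactly on $A'_{ef}$.
\item $\phi_e-\phi_f$ has degree $\pm1$. That is, it pulls a generator of $H^c(\R^c,\R^c-0)$ back to a generator of $H^c(A'_\emptyset,A'_\emptyset-A'_{ef})$.
\end{enumerate}
The set $A_e$ is the graph of $\phi_e$, and $A_X=\bigcap_{e\in X}A_e$.
\end{defn}

In a \textbf{path} of towers, the maps at all depths depend continuously on $t\in[0,1]$. A tower for $M$ restricts to a tower for each $M|T$. Replacing each map by the direct sum of $N$ copies of itself gives the \textbf{power} $\Aa^N$, a tower of codimension $cN$.

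\medskip
\noindent{\bf Example.} If $M$ is representable over $\R$, then repeated use of Lemma~\ref{lem:generic} gives a \textbf{linear tower} of codimension 1. Its powers give linear towers of every codimension.

\medskip
\noindent{\bf Example.} Every rank 3 matroid has a tower of depth 3 and codimension 4. Identify $\R^4$ with the quaternions $\mathbb H$. Choose distinct reals $b_e$ for the elements and distinct reals $t_g$ for the lines, and let $A'_g=\{(w,z):z=t_gw\}$. For large $t\in\mathbb H$ put $h_e(t)=b_et$. On a small ball about $t_g$, put $h_e(t)=b_e(t-t_g)$ for $e\in g$, and let the other $h_e$ be distinct nonzero constants.

We want to extend $(h_e)$ over the rest of $\mathbb H$ with distinct values. The configuration space of $\R^4$ is 2-connected, and its $\pi_3$ is detected by the degrees of the differences of pairs. Each $h_e-h_f$ has degree 1 on a large sphere, degree 1 about $t_{ef}$, and degree 0 about every other $t_g$. So the extension exists. Set $\phi_e(w,z)=h_e(zw^{-1})w$, with $\phi_e(0,z)=b_ez$.

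\begin{lemma}\label{lem:tower} Let $\Aa$ be a tower for $M$.
\begin{enumerate}
\item $A_X$ depends only on the closure of $X$. For each chain of flats, some homogeneous homeomorphism of $(\R^c)^d$ takes every $A_X$ in the chain to $(\R^c)^{d-\rk X}\times0$. Along a path of towers it varies continuously.
\item Let $u_e$ generate $H^c(A_\emptyset,A_\emptyset-A_e)$. If $X$ is a flat and $Y=X\vee e_1\vee\cdots\vee e_k$ has rank $\rk X+k$, then $u_{e_1}\cdots u_{e_k}$ restricts to a generator of $H^{ck}(A_X,A_X-A_Y)$.
\end{enumerate}
\end{lemma}

\begin{proof} We use induction on $d$. If $f\in X$, then $A_X$ is the graph of $\phi_f$ over $A'_{\lin X}$. The set $\lin X$ has rank $\rk X-1$ and spans $\lin{\overline X}$. Given a chain, take $f$ in its least nonempty member. Then $(x,y)\mapsto(x,y-\phi_f(x))$ takes $A_X$ to $A'_{\lin X}\times0$ for each nonempty $X$ in the chain. This proves (1).

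For (2), first let $k=1$ and $e=e_1$. We may assume there is some $f\in X$. The class $u_e$ is pulled back by $y-\phi_e(x)$, and on $A_X\cong A'_{\lin X}$ this map is $\phi_f-\phi_e$. So $u_e$ restricts to $\pm u'_{ef}$, which is a generator by induction on $d$. The general case follows by induction on $k$, using Lemma~\ref{lem:duality} with $U=A_X$, $U'=A_{X\vee e_1}$ and $\beta=u_{e_2}\cdots u_{e_k}$.
\end{proof}

\begin{thm}\label{thm:towers} For every $d\geq0$:
\begin{itemize}
\item[$(E_d)$] There is a $c$ such that every matroid of rank at most $d$ has a tower of depth $d$ and codimension $c$.
\item[$(U_d)$] For every $c$ there is an $N$ such that, whenever $\Aa_0$ and $\Aa_1$ are towers of depth $d$ and codimension $c$ for the same matroid, $\Aa_0^N$ and $\Aa_1^N$ are joined by a path.
\end{itemize}
\end{thm}

Theorem~\ref{thm:main} follows from $(E_r)$ and Lemma~\ref{lem:tower}(1): take any power of the tower, and let $S_X$ be the intersection of $A_X$ with the unit sphere.

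The proof of Theorem~\ref{thm:towers} takes the next two sections. We study the space of choices of $(\phi_e)_{e\in T}$ by comparing it with the spaces of choices for smaller split sets. (This method comes from embedding calculus, cf.~\cite{GW}.) For dependent $T$, a connectivity estimate reduces everything to smaller sets. For independent $T$, the statement $(U_{d-1})$ makes the problem linear. The relevant homotopy groups are then finite, and taking powers kills them.

\section{Spaces of solutions}

In this section $\rk M\leq d$. The letter $K$ denotes constants depending only on $d$, and $c$ is even and sufficiently large in terms of $d$.

A \textbf{base} for $M$ is a closed subset $V$ of $\R^n$ or $\R^n\times[0,1]$, invariant under scalar multiplication on $\R^n$, with closed invariant subsets $V_{ef}$ ($e\neq f$) containing the zero vectors of $V$. We require that, for each $x\in V$, ``$e=f$ or $x\in V_{ef}$'' is an equivalence relation whose classes are flats. For a partition $\sigma$ of $T\subseteq M$, let $V_\sigma$ be the intersection of the $V_{ef}$ with $e,f$ in a common block. We write $V_T$ when $T$ is the only block. A \textbf{map of bases over $T$} is a homogeneous map $V\to V'$ under which $V_{ef}$ is the preimage of $V'_{ef}$ for $e,f\in T$.

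By Lemmas~\ref{lem:flats} and~\ref{lem:tower}, a tower $\Aa'$ for $D(M)$ gives a base, with $V_{ef}=A'_{ef}$. So does a path of towers. The space $W_T=(\R^c)^T/\text{diagonal}$, with the subspaces $\{x_e=x_f\}$, is a base for the free matroid on $T$.

Let $\Cc_T(V)$ be the space of \textbf{solutions}, meaning homogeneous maps $\phi:V\to W_T$ such that $\phi_e=\phi_f$ exactly on $V_{ef}$. (Its $p$-simplices are the continuous families indexed by $\Delta^p$.) For split $T$, put
$$\Mm_T(V)=\holim_{T'\subsetneq T,\ T'\text{ split}}\Cc_{T'}(V).$$
We will analyze the fibers of $\Cc_T(V)\to\Mm_T(V)$, starting over a single point of $V$.

Let $\Conf(S)\subseteq W_S$ be the set of configurations of distinct points. Let $\sigma$ be a partition of $T$ into split sets, and let $\sigma|T'$ be the set of blocks meeting $T'$. Define $F_\sigma$ to be the homotopy fiber of
\begin{equation}\label{eq:F}
\Conf(\sigma)\to\holim_{T'\subsetneq T,\ T'\text{ split}}\Conf(\sigma|T').
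\end{equation}
Configuration spaces are $(c-2)$-connected and the poset has length at most $2d$. So the target of~(\ref{eq:F}) and $F_\sigma$ are both simply connected. Put
$$\rho(\sigma)=\rk T-1-\sum_{C\in\sigma}(\rk C-1).$$

\begin{lemma}\label{lem:F}
If the blocks of $\sigma$ are not skew, then $\pi_jF_\sigma=0$ for $j\leq(\rho(\sigma)+1)(c-2)-2d$. If $T$ is independent, then $\pi_jF_\sigma\cong\Pi^\sigma_{j+|T|-|\sigma|}$, in the notation of Lemma~\ref{lem:conf}.
\end{lemma}

\begin{proof} By Lemma~\ref{lem:conf}, the diagram $T'\mapsto\pi_j\Conf(\sigma|T')$ is a direct sum over $J\subseteq\sigma$ with $|J|\geq2$. The summand for $J$ is $\Pi_j^J$ if $T'$ meets every block in $J$, and is zero otherwise. So the Bousfield--Kan spectral sequence (\cite{BK}) for the fiber of~(\ref{eq:F}) reads
$$\bigoplus_J\tilde H^{p-1}(P_J;\Pi^J_j)\Longrightarrow\pi_{j-p}F_\sigma,\qquad0\leq p\leq2d.$$
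By Lemma~\ref{lem:poset}, only sets $J$ with $|J|\geq\rho(\sigma)+2$ contribute in the first case. In the second case only $J=\sigma$ and $p=|T|-|\sigma|$ contribute.
\end{proof}

For split $T$ with $|T|\geq2$, put
$$B=(V-V_T)/\R^\times,\qquad B_\sigma=(V_\sigma-V_T)/\R^\times,\qquad\partial B_\sigma=\bigcup_{\tau>\sigma}B_\tau.$$
The \textbf{strata} $B_\sigma-\partial B_\sigma$ partition $B$. If a stratum is nonempty, then $\sigma$ has at least two blocks, and all of them are split. The double cover $(V-V_T)/\R_{>0}\to B$ turns each $\mathbb Z_2$-module into a local system on $B$.

\begin{lemma}\label{lem:sheaf} For each $m\in\Mm_T(V)$ there is a sheaf of spaces $\Gg$ on $B$, with simply connected stalks, such that:
\begin{enumerate}
\item $\Gamma(B,\Gg)$ is the homotopy fiber of $\Cc_T(V)\to\Mm_T(V)$ over $m$.
\item The formation of $\Gg$ commutes with pullback along maps of bases over $T$.
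\item On the stratum of $\sigma$, the sheaf $\pi_j\Gg$ is the local system given by a $\mathbb Z_2$-action on $\pi_jF_\sigma$. This action is independent of $V$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof} For $T'\subseteq T$, restricting solutions from $V$ to $V-V_T$ does not change the homotopy type of $\Cc_{T'}$. Indeed, choose $\delta\geq0$ vanishing exactly on $V_{T'}$, with $\delta(tx)=|t|\delta(x)$. Rescaling deforms both spaces onto the space of solutions with $|\phi|=\delta$.

Solutions over open subsets of $B$ are the sections of a space over $B$, so they form a sheaf $\Cc_{T'}$. Let $\Gg$ be the homotopy fiber over $m$ of the map of sheaves $\Cc_T\to\Mm_T$. This gives (1).

Let $x$ lie in the stratum of $\sigma$, and choose a lift of $x$ to $V$. Evaluation and restriction give a map of stalks, natural in $T'$:
\begin{equation}\label{eq:stalk}
\Cc_{T',x}\to\Conf(\sigma|T')\times\prod_{C\in\sigma}\Cc_{C\cap T',x}.
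\end{equation}
We claim that it is a weak equivalence. A germ of a map to $W_{T'}$ consists of a germ to each $W_{C\cap T'}$ together with a germ $b$ to $W_{\sigma|T'}$, which records the barycenters of the sets $C\cap T'$. The conditions on pairs within one block involve only the former germs. If $e$ and $f$ are in different blocks, then $V_{ef}$ misses a neighborhood of $x$, so the condition on this pair says only that $\phi_e(x)\neq\phi_f(x)$. Thus $b$ is an arbitrary germ with $b(x)\in\Conf(\sigma|T')$. Deforming $b$ linearly to the constant $b(x)$ proves the claim.

Each block $C$ is a split proper subset of $T$. The diagram $T'\mapsto\Cc_{C\cap T',x}$ is the right Kan extension of its restriction to the split subsets of $C$, so its homotopy limit over $T'\subsetneq T$ is $\Cc_{C,x}$. Hence the last factors in~(\ref{eq:stalk}) contribute nothing to the fiber, and evaluation gives an equivalence $\Gg_x\to F_\sigma$.

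Evaluation commutes with pullback, and equivalences are detected on stalks. This proves (2), and the same argument applies to restriction to a stratum. On a stratum, $\Cc_{T'}$ is the sheaf of sections of a bundle with fiber $\Conf(\sigma|T')$. So there $\Gg$ is the sheaf of sections of a fibration with fiber $F_\sigma$. This fibration is pulled back, along $m$, from the homotopy quotient by $\R^\times$ of the target of~(\ref{eq:F}). That quotient has fundamental group $\mathbb Z_2$, which proves (3).
\end{proof}

Filtering by strata, we see that $H^i(B;\pi_j\Gg)$ is assembled by long exact sequences from the groups
$$E^{i,j}_\sigma=H^i(B_\sigma,\partial B_\sigma;\pi_jF_\sigma).$$
The next three lemmas combine this with Lemma~\ref{lem:post}.

\begin{lemma}\label{lem:compare}
Let $V\to V'$ be a map of bases over a split set $T$. Suppose that $V_\sigma-V_{T'}\to V'_\sigma-V'_{T'}$ is a homotopy equivalence for every $T'\subseteq T$ and every partition $\sigma$ of $T'$. Then $\Cc_T(V')\to\Cc_T(V)$ is a weak equivalence.
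\end{lemma}

\begin{proof} The case $|T|\leq1$ is trivial, and by induction $\Mm_T(V')\to\Mm_T(V)$ is a weak equivalence. Each $B_\sigma\to B'_\sigma$ is a cohomology isomorphism with coefficients in any $\mathbb Z_2$-module. By Mayer--Vietoris the same holds for the pairs $(B_\sigma,\partial B_\sigma)$. So the groups $E_\sigma^{i,j}$ agree, and by Lemma~\ref{lem:post}(1) so do the homotopy fibers of $\Cc_T\to\Mm_T$.
\end{proof}

\begin{lemma}\label{lem:dep}
Let $V$ come from a tower for $D(M)$. Let $T$ be split with $|T|\geq 2$, let $\gamma$ be the partition of $M|T$ into connected components, and let $Y=V_\gamma$. Then the map
$$\Cc_T(V)\to\Mm_T(V)\times^h_{\Mm_T(Y)}\Cc_T(Y)$$
to the homotopy pullback is $(c-K)$-connected.
\end{lemma}

\begin{proof} By Lemma~\ref{lem:sheaf}, we must estimate the connectivity of $\Gamma(B,\Gg)\to\Gamma(B_\gamma,\Gg)$. The group $H^i(B,B_\gamma;\pi_j\Gg)$ is assembled from those $E^{i,j}_\sigma$ whose stratum is nonempty and for which $\sigma\not\geq\gamma$. The latter condition says that the blocks of $\sigma$ are not skew.

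Fix such a $\sigma$, and let $\rho=\rho(\sigma)<d$. By Lemmas~\ref{lem:flats} and~\ref{lem:tower}, $B_\sigma\simeq\R P^{c\rho-1}$. Likewise, the sets $B_\tau$ with $\tau>\sigma$ have the homotopy types of projective spaces of dimension less than $c(\rho-1)$. These sets are closed under intersection, and chains of them have length at most $d$. By the Mayer--Vietoris spectral sequence over their poset, $\partial B_\sigma$ has no cohomology in degrees $\geq c(\rho-1)+d$. Hence $E^{i,j}_\sigma=0$ for $i\geq c\rho$. With Lemma~\ref{lem:F}, we find that $E^{i,j}_\sigma\neq0$ implies
$$j-i>(\rho+1)(c-2)-2d-c\rho\geq c-4d.$$
Now apply Lemma~\ref{lem:post}(2).
\end{proof}

In every base we use, $V-V_{ef}$ is empty or homotopy equivalent to $S^{c-1}$. Let $\Ss_T(V)\subseteq\Cc_T(V)$ be the union of those components on which $\phi_e-\phi_f$ has degree $\pm1$ whenever $V_{ef}\neq V$. Lemma~\ref{lem:compare} holds for $\Ss_T$ as well, since its hypothesis covers $V-V_{ef}\to V'-V'_{ef}$.

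For independent $T$, let $G_T(c)=\Ss_T(W_T)$. This is a monoid under composition.

\begin{lemma}\label{lem:linear}
For $0\leq n\leq c-K$, $\pi_nG_T(c)$ is a finite group. If its order divides $N$, then the map $G_T(c)\to G_T(cN)$, $\alpha\mapsto\alpha^{\oplus N}$, is trivial on $\pi_n$.
\end{lemma}

\begin{proof} Take $V=W_T$, and let $\sigma$ have $k\geq2$ blocks. The group $E^{i,j}_\sigma$ is finitely generated. The double cover of the stratum of $\sigma$ is a manifold of dimension $c(k-1)-1$. It is homotopy equivalent to $\Conf(\sigma)$, whose homology lies in degrees divisible by $c-1$. So by transfer and duality, $E^{i,j}_\sigma$ is finite unless $i=c(k-1)-1-l'(c-1)$ with $l'\geq0$. By Lemmas~\ref{lem:F} and~\ref{lem:conf}, it is also finite unless $j+|T|-k=(k-1+l)(c-2)+1$ with $l\geq0$. If both equations hold, then
$$j-i=4-k-|T|+l(c-2)+l'(c-1).$$
This number lies in $[0,c-K]$ only if $|T|=2$ and $j=i$.

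If $|T|=2$, then $G_T(c)$ is equivalent to the space of odd self-maps of $S^{c-1}$ of degree $\pm1$. It has two components, because odd maps are classified by degree. Its higher homotopy groups are finite in our range by Lemma~\ref{lem:post}(3).

If $|T|\geq3$, the same lemma shows that the homotopy fibers of
$$G_T(c)\to\holim_{T'\subsetneq T}\Ss_{T'}(W_T)$$
have finite $\pi_n$ for $0\leq n\leq c-K$. Lemma~\ref{lem:compare}, applied to the projection $W_T\to W_{T'}$, gives $\Ss_{T'}(W_T)\simeq G_{T'}(c)$. Finiteness follows by induction on $|T|\leq d$, increasing $K$ at each step.

Each $\beta\in G_T(c)$ preserves, up to sign, the generators $u_{ef}$ of $H^c(V,V-V_{ef})$. Products of these generate the cohomology of the pairs $(V_\sigma,V_\sigma-V_{T'})$. So Lemma~\ref{lem:compare} applies to $\beta$, and precomposition with $\beta$ is a weak equivalence of $G_T(c)$. Thus $\pi_0G_T(c)$ is a group, and it is enough to consider classes based at the identity.

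Finally, $\alpha^{\oplus N}$ is a composite of $N$ maps, each equal to $\alpha$ on one summand and to the identity on the others. These maps are conjugate by permutations of the summands of $(\R^c)^N$. As $c$ is even, such permutations lie in the connected group $SO(cN)$, which acts through $G_T(cN)$. Composition induces the group law on $\pi_n$. Therefore $[\alpha^{\oplus N}]$ is the image of $[\alpha]^N$ under $\beta\mapsto\beta\oplus\mathrm{id}$.
\end{proof}

\section{Taking powers}

By a \textbf{system} we mean a sequence of spaces $X(N)$, for $N=1!,2!,3!,\ldots$, with a map from each to the next. The example to keep in mind is $\Ss_T(V^N)$, with maps given by direct sums of copies of a solution.

Call a class of systems \textbf{negligible} if, for every family $(X_i)$ of its members, with repetitions allowed, the homotopy colimit of $\prod_iX_i(N)$ is weakly contractible. The products are there to give uniform bounds. In a negligible class:
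\begin{itemize}
\item[(a)] There is one $N$ for which every $X(N)$ is nonempty.
\item[(b)] There is one $N$ for which every $X(1)$ maps into a single component of $X(N)$.
\end{itemize}
Otherwise we could choose a counterexample for each $N$ and take the product of these.

Sequential homotopy colimits commute with homotopy pullbacks. So negligibility is preserved under finite unions of classes, and under forming products and homotopy pullbacks of members. By induction on length, it is also preserved under forming homotopy limits over finite posets of bounded length.

\begin{prop}\label{prop:negl}
Assume $(U_{d-1})$, and fix any $c\geq1$. Let $M$ range over matroids of rank at most $d$, let $V$ range over towers of depth $d-1$ and codimension $c$ for $D(M)$, and let $T$ range over split subsets of $M$. Then the class of systems $\Ss_T(V^N)$ is negligible.
\end{prop}

\begin{proof} We may ignore a bounded number of initial terms. So $cN$ is even and large, and the previous section applies.

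First consider independent $T$. Choose a linear tower for $M|T$ of depth $d$ and codimension $c$. It consists of a tower $L$ for $D(M|T)$ and linear maps which define a surjective map of bases $L\to W_T$. By $(U_{d-1})$ there is an $N_0$, depending only on $c$ and $d$, such that the restriction of $V^{N_0}$ to $D(M|T)$ is joined to $L^{N_0}$ by a path $P$. By Lemmas~\ref{lem:tower}(1) and~\ref{lem:compare}, for $N$ divisible by $N_0$ we have weak equivalences
$$\Ss_T(V^N)\leftarrow\Ss_T(P^{N/N_0})\to\Ss_T(L^N)\leftarrow G_T(cN),$$
and these commute with direct sums. There are only finitely many values of $|T|$. So Lemma~\ref{lem:linear} shows that the systems with $T$ independent form a negligible class.

Next let $T$ be dependent, so that $|T|\geq3$, and let $\gamma$ and $Y=V_\gamma$ be as in Lemma~\ref{lem:dep}. We claim that the systems $\Ss_{T'}(Y^N)$, for split $T'\subseteq T$, form a negligible class. Choose $T_0\subseteq T'$ with one element from each block of $\gamma$ that meets $T'$. Then $T_0$ is independent. On $Y$ the maps $\phi_e$ within one block coincide, so $\Ss_{T'}(Y^N)=\Ss_{T_0}(Y^N)$.

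Let $\sigma$ be a partition of a nonempty set $T''\subseteq T_0$, and choose $|\sigma|-1$ lines of $\lin{T''}$ that join its blocks in a tree. By~(\ref{eq:rank}), these lines are independent over $\lin\sigma$. They are also independent over $\lin\sigma\cup\lin\gamma$, because $\rk\lin\tau=\rk T-|\tau|$ for all $\tau\geq\gamma$. By Lemma~\ref{lem:tower}, the inclusion $Y_\sigma-Y_{T''}\to V_\sigma-V_{T''}$ is therefore a map of degree $\pm1$ between homotopy spheres, and the same holds for all powers. Lemma~\ref{lem:compare} gives $\Ss_{T_0}(V^N)\simeq\Ss_{T_0}(Y^N)$, and the claim follows from the independent case.

Now use induction on the height of $T$ in the poset of split sets, which is at most $2d$. By Lemma~\ref{lem:tower}(2), restriction to $Y^N$ preserves the degree condition. So there is a square
$$\begin{array}{ccc}
\Ss_T(V^N)&\to&\holim\Ss_{T'}(V^N)\\
\downarrow&&\downarrow\\
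\Ss_T(Y^N)&\to&\holim\Ss_{T'}(Y^N),
\end{array}$$
with limits over split $T'\subsetneq T$. Every pair in $T$ is a split proper subset, so the horizontal homotopy fibers are those of $\Cc_T\to\Mm_T$. By Lemma~\ref{lem:dep}, the map from $\Ss_T(V^N)$ to the homotopy pullback is $(cN-K)$-connected. Hence any product of these squares becomes a homotopy pullback in the colimit. The lower corners are negligible by the claim, and the upper right corner by induction. So the upper left corner is negligible too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:towers}] The case $d=0$ is trivial. Assume $(E_{d-1})$ and $(U_{d-1})$. To extend a tower $V$ for $D(M)$ to a tower for $M$ is to choose a point of $\Ss_M(V)$ and a homogeneous lift of it to $(\R^c)^M$. The lifts form a nonempty convex set, so we may ignore them. Note that $M$ itself is split.

Take $c$ as in $(E_{d-1})$. Then Proposition~\ref{prop:negl} and (a) give $(E_d)$, in codimension $cN$.

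For $(U_d)$, let two towers be given by $\phi^0\in\Ss_M(V_0)$ and $\phi^1\in\Ss_M(V_1)$. After taking a power that depends only on $c$ and $d$, the codimension is even and large, and $V_0$ is joined to $V_1$ by a path $P$. By Lemmas~\ref{lem:tower}(1) and~\ref{lem:compare}, there is a $\psi\in\Ss_M(P)$ whose restriction to $V_0$ lies in the component of $\phi^0$. By Proposition~\ref{prop:negl} and (b), after a further such power the restriction of $\psi$ to $V_1$ lies in the component of $\phi^1$. Concatenate the three paths.
\end{proof}

\section{Binary projective geometries}

In characteristic 2, the reflection exchanging two basis vectors of a plane is unipotent. We use this to identify one sphere bundle over a projective space in two ways.

\begin{proof}[Proof of Theorem~\ref{thm:lower}] The flats are the subspaces of $\mathbb F_2^r$. Let $V_X$ be the open cone on $S_X$, and for $X<Y$ let $[X,Y]$ denote the pair $(V_X,V_X-V_Y)$. By duality its homology is a single $\mathbb Z$, in degree $c(\rk Y-\rk X)$.

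Fix a basis $u,v_1,\ldots,v_{r-1}$, and let $H$ be the hyperplane spanned by $u$ and the $v_i+v_j$. There is a retraction $R:V_{\hat0}\to V_u$ with $R(V_X)\subseteq V_{X\vee u}$ for all $X$. To construct it, start with the identity on $V_u$ and extend over the $V_X$ in order of decreasing rank. Each step is possible by Tietze's theorem, since $V_{X\vee u}$ is homeomorphic to a Euclidean space.

Let $Q$ be the poset of nonzero sign vectors in $\{+,0,-\}^{r-1}$. Its order complex is $S^{r-2}$, and $s\mapsto-s$ is the antipodal map. For $s\in Q$, let $Y_s$ be spanned by the $v_i$ with $s_i=+$ and the $v_i+u$ with $s_i=-$. Put
$$X_s=Y_s\cap H,\qquad U_s=X_s\vee u,\qquad Z_s=Y_s\vee u=Y_s\vee Y_{-s}.$$
These three flats are unchanged by $s\mapsto-s$. The quotient $Z_s/X_s$ is a plane, and its three 1-dimensional subspaces come from $Y_s$, $Y_{-s}$ and $U_s$. Consider the maps of pairs
\begin{multline*}
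[H,\hat1]\times[H,\hat1]\longrightarrow[X_s,Y_s]\times[X_s,Y_{-s}]\longleftarrow[X_s,Z_s]\\
\longrightarrow[\hat0,u]\times[U_s,Z_s]\longleftarrow[\hat0,u]\times[H,\hat1].
\end{multline*}
The first and fourth are inclusions, the second is the diagonal, and the third is $x\mapsto(x,R(x))$.

All four have odd degree. For the first, second and fourth this is Lemma~\ref{lem:borsuk}, since they commute with the given involution. The same lemma applies to the inclusion $[X_s,U_s]\to[\hat0,u]$. The statement for the third map then follows from Lemma~\ref{lem:duality}, because $R$ is the identity on $V_{U_s}$.

If $s\leq t$, then $X_t\vee Y_s=Y_t$ and $X_t\vee Z_s=Z_t$. So each of the five pairs for $t$ is contained in the corresponding pair for $s$, and we have maps of diagrams over $Q$. Each diagram has an involution covering $s\mapsto-s$. It exchanges the two factors in the first two diagrams, and is the identity in the last three. All four maps commute with these involutions.

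Take homotopy colimits over $Q$, divide by these free involutions, and pass to homotopy cofibers. We obtain a chain of isomorphisms in 2-local homology. At the left end is the Thom space of $\R^c\oplus c\xi$, where $\xi$ is the tautological line bundle on $\R P^{r-2}$. At the right end is, stably, $\R P^{r-2}_+\wedge S^{2c}$, which retracts onto its bottom cell. Hence there is a stable map from the Thom space of $c\xi$ to $S^c$ of odd degree on the bottom cell. Apply Theorem~\ref{thm:adams}.
\end{proof}

\section{Dropping the symmetry}

Without an involution, the spheres of one rank can be kept apart like the pages of a book.

\begin{proof}[Proof of Theorem~\ref{thm:two}] View $(\R^c)^k$ as the first $k$ factors of $(\R^c)^r$. Since $c\geq2$, we can choose pairwise linearly independent vectors $v_X\in\R^c$, one for each flat. Put $V_{\hat1}=\{0\}$ and $V_{\hat0}=(\R^c)^r$. For $X$ of corank $k$ with $0<k<r$, define recursively
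$$U_X=\bigcup_{Y>X}V_Y\subseteq(\R^c)^k,\qquad V_X=\{(x,\mathrm{dist}(x,U_X)\,v_X):x\in(\R^c)^k\},$$
using the $\ell^\infty$ distance. Then $V_X\subseteq(\R^c)^{k+1}$ is a polyhedral cone, PL homeomorphic to $\R^{ck}$, and $V_X\cap(\R^c)^k=U_X$. Let $S_X$ be its intersection with the boundary of $[-1,1]^{cr}$. This is a PL sphere of dimension $ck-1$.

Let $X\neq Y$ be flats other than $\hat0$, with $k=\corank X\geq\corank Y$. Then $V_X\cap V_Y\subseteq(\R^c)^k$, either because $\corank Y<k$ or because $v_X$ and $v_Y$ are independent. By induction on the sum of the coranks,
$$V_X\cap V_Y=U_X\cap V_Y=\bigcup_{X'>X}V_{X'\vee Y}=V_{X\vee Y},$$
where the last step uses $X\vee Y>X$.

The shear that subtracts $\mathrm{dist}(x,U_X)v_X$ from factor $k+1$ takes $V_X$ to $(\R^c)^k$, fixes $U_X$, and preserves $(\R^c)^l$ for $l>k$. Applying these shears along a chain, in order of increasing rank, proves tameness.

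Finally, suppose the plane over $\mathbb F_5$ has a 1-representation. The 31 coatoms give 62 points of $S^2$. The 31 atoms give circles which meet only in these points, and each circle passes through the 12 points of 6 coatoms. On each circle, at least 6 of the 12 arcs join points of different coatoms. No two such arcs have the same endpoints, since two coatoms lie above only one atom. So we have a simple planar graph with 62 vertices and at least $186>3\cdot62-6$ edges, which is impossible.
\end{proof}

\section{Homotopy tools}\label{sec:tools}

The results in this section are standard.

\begin{lemma}\label{lem:duality}
Let $U\cong\R^n$, let $U'\cong\R^{n-k}$ be a closed subset, and let $\alpha$ generate $H^k(U,U-U')$. For closed $C\subseteq U$ there is an isomorphism
$$H^{j+k}(U,U-(C\cap U'))\cong H^j(U',U'-C)$$
taking $\alpha\beta$ to $\pm\beta|_{U'}$ for each $\beta\in H^j(U,U-C)$.
\end{lemma}

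\begin{proof} Poincar\'e duality identifies both groups with a Borel--Moore homology group of $C\cap U'$, and $\alpha\cap[U]=\pm[U']$ (cf. Chapter IX of~\cite{Iv}).
\end{proof}

\begin{lemma}[Borsuk]\label{lem:borsuk}
An equivariant map between manifolds with free involutions, each having the homology of $S^n$, has odd degree.
\end{lemma}

\begin{proof} By the Gysin sequence and finite dimensionality, both quotients have mod 2 cohomology $\mathbb F_2[w]/(w^{n+1})$, where $w$ classifies the double cover. The map preserves $w$. Apply the five lemma to the Gysin sequences.
\end{proof}

\begin{lemma}\label{lem:conf}
Let $c\geq4$ be even. Then $\pi_j\Conf(S)=\bigoplus\Pi^J_j$, summed over $J\subseteq S$ with $|J|\geq2$, and forgetting points induces the projections onto summands. The group $\Pi^J_j$ is finitely generated. It is zero for $j\leq(|J|-1)(c-2)$, and it is finite unless $j=l(c-2)+1$ for some $l\geq|J|-1$.
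\end{lemma}

\begin{proof} Adding distant points gives compatible homotopy sections of the forgetful maps. So the splitting holds, with $\Pi^J_j$ the subgroup of $\pi_j\Conf(J)$ killed by forgetting any one point. By the Fadell--Neuwirth fibration (\cite{FN}), this is the subgroup of $\pi_j$ of a wedge of $|J|-1$ copies of $S^{c-1}$ killed by collapsing any one copy. By Hilton's theorem (\cite{Hi}), it is a sum of groups $\pi_jS^{l(c-2)+1}$, one for each basic product of length $l$ that involves every copy. These spheres have odd dimension, so Serre's finiteness theorem completes the proof.
\end{proof}

A \textbf{sheaf of spaces} is a presheaf of Kan complexes satisfying homotopy descent. Let $B$ be a finite-dimensional separable metrizable space. The sections of any map $E\to B$ form such a sheaf, because a partition of unity makes the homotopy colimit of an open cover of $O\subseteq B$ fiberwise homotopy equivalent to $O$.

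We use the following facts from Sections 7.1 and 7.2 of~\cite{Lu}. On $B$, Postnikov towers of sheaves converge, and equivalences are detected on stalks. If $\Gg$ has simply connected stalks, then it has homotopy sheaves $\pi_j\Gg$ of abelian groups. A section of its $(j-1)$st Postnikov stage lifts to the $j$th stage if and only if a natural class in $H^{j+1}(B;\pi_j\Gg)$ vanishes, and then the space of lifts has $\pi_n\cong H^{j-n}(B;\pi_j\Gg)$. The same holds relative to a closed subset. Climbing the tower gives:

\begin{lemma}\label{lem:post} Let $B$ and $B_1$ be such spaces, and let $\Gg$ be a sheaf on $B$ with simply connected stalks.
\begin{enumerate}
\item If $f:B_1\to B$ induces isomorphisms on all $H^i(-;\pi_j\Gg)$, then $\Gamma(B,\Gg)\to\Gamma(B_1,f^*\Gg)$ is a weak equivalence.
\item If $B_1$ is closed in $B$ and $H^i(B,B_1;\pi_j\Gg)=0$ for $j-i\leq n$, then the homotopy fibers of $\Gamma(B,\Gg)\to\Gamma(B_1,\Gg)$ are $n$-connected.
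\item If $H^i(B;\pi_j\Gg)$ is finite for $0\leq j-i\leq n$, then $\Gamma(B,\Gg)$ has finitely many components, and each has finite $\pi_1,\ldots,\pi_n$.
\end{enumerate}
\end{lemma}

\begin{thm}[Adams]\label{thm:adams}
Let $\xi$ be the tautological line bundle on $\R P^m$. If some stable map from the Thom space of $c\xi$ to $S^c$ has odd degree on the bottom cell, then $2^{a(m)}$ divides $c$.
\end{thm}

\begin{proof} After stabilizing, such a map gives a fiberwise map of odd degree from the sphere bundle of $c\xi$ to a trivial sphere bundle. By the mod $k$ Dold theorem (Part I of~\cite{Ad}), an odd multiple of $c(\xi-1)$ vanishes in $\tilde J(\R P^m)$. This group is cyclic of order $2^{a(m)}$, generated by $\xi-1$ (Part II of~\cite{Ad}).
\end{proof}

\begin{thebibliography}{WW}
\bibitem[Ad]{Ad} J. F. Adams, On the groups $J(X)$, I and II, \emph{Topology} 2 (1963), 181--195, and 3 (1965), 137--171.
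\bibitem[An]{An} L. Anderson, Homotopy sphere representations for matroids, arXiv:0903.2773.
\bibitem[BZ]{BZ} A. Bj\"orner and G. M. Ziegler, Combinatorial stratification of complex arrangements, \emph{J. Amer. Math. Soc.} 5 (1992), 105--149.
\bibitem[BK]{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy Limits, Completions and Localizations}, Springer, 1972.
\bibitem[Br]{Br} T. Brylawski, Coordinatizing the Dilworth truncation, in \emph{Matroid Theory (Szeged, 1982)}, North-Holland, 1985.
\bibitem[CL]{CL} B. Coron and D. Lyskov, Presheaf structures governed by oriented matroids and pseudohyperplane arrangements, arXiv:2610.31837.
\bibitem[En]{En} A. Engstr\"om, Topological representation of matroids from diagrams of spaces, arXiv:1002.3441.
\bibitem[FN]{FN} E. Fadell and L. Neuwirth, Configuration spaces, \emph{Math. Scand.} 10 (1962), 111--118.
\bibitem[FL]{FL} J. Folkman and J. Lawrence, Oriented matroids, \emph{J. Combin. Theory Ser. B} 25 (1978), 199--236.
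\bibitem[GW]{GW} T. Goodwillie and M. Weiss, Embeddings from the point of view of immersion theory II, \emph{Geom. Topol.} 3 (1999), 103--118.
\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.
\bibitem[Hi]{Hi} P. J. Hilton, On the homotopy groups of the union of spheres, \emph{J. London Math. Soc.} 30 (1955), 154--172.
\bibitem[Iv]{Iv} B. Iversen, \emph{Cohomology of Sheaves}, Springer, 1986.
\bibitem[KY]{KY} L. K\"uhne and G. Yashfe, Representability of matroids by $c$-arrangements is undecidable, arXiv:1912.06123.
\bibitem[Lo]{Lo} L. Lov\'asz, Flats in matroids and geometric graphs, in \emph{Combinatorial Surveys}, Academic Press, 1977.
\bibitem[Lu]{Lu} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.
\bibitem[RS]{RS} D. Ruberman and L. Starkston, Topological realizations of line arrangements, arXiv:1606.01776.
\bibitem[St]{St} M. T. Stamps, Topological representations of matroid maps, arXiv:1104.4152.
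\bibitem[Sw]{Sw} E. Swartz, Topological representations of matroids, \emph{J. Amer. Math. Soc.} 16 (2003), 427--442.
\bibitem[WZ]{WZ} T. Wanner and G. M. Ziegler, Supersolvable and modularly complemented matroid extensions, \emph{European J. Combin.} 12 (1991), 341--360.
\end{thebibliography}
\end{document}
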